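\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dd}{\mathrm d}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diiv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

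\title{A necessary and sufficient condition for the existence of energy-variational solutions, with applications in fluid dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the abstract evolution equations that have energy-variational solutions for all initial data of finite energy. Under compactness, semicontinuity and boundedness assumptions, such solutions exist if and only if the operator satisfies a dissipation inequality when tested with subgradients of the energy. In contrast to earlier abstract existence results, neither the energy nor the operator has to satisfy a convexity condition, and the test functions are unrestricted even for energies of linear growth. We apply the result to the Euler--Korteweg system with non-monotone pressure and density-dependent capillarity, and to the binormal curvature flow in codimension two. For the latter we obtain global existence and weak-strong uniqueness in one solution class and in every dimension $d\geq3$. The case $d=3$ answers a question of Eiter, Lasarzik and \'Sliwi\'nski.
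\end{abstract}

\noindent\textit{Keywords:} energy-variational solutions, global existence, nonconvex energies, proximal aiming, Euler--Korteweg system, skew mean curvature flow.\\
\textit{MSC 2020:} 35A01, 35A15, 35D99, 35Q35, 49Q15, 76B47, 76N10.

\tableofcontents

\section{Introduction}

For many equations of fluid dynamics, the energy bound is the only estimate known to hold for all times, and it is too weak for a limit passage in the nonlinear terms. This has led to concepts more general than weak solutions, such as the measure-valued solutions of DiPerna and Majda~\cite{DM} and the dissipative solutions of Lions~\cite{Lions}. The present article is concerned with \emph{energy-variational solutions}, which record the loss of compactness in a single scalar function of time. For the Euler and Euler--Korteweg systems they are equivalent to suitable dissipative weak solutions~\cite{EL,ELW}, and they have been compared with varifold and Young measure solutions of further models in~\cite{Las}.

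Let $\Y$ be a space of test functions, and consider the problem
\begin{equation}\label{eq:general}
\partial_tU+A(t,U)=0\quad\text{in }\Y^*,\qquad U(0)=U_0,
\end{equation}
with an energy $\E$ that formally obeys $\frac{\dd}{\dd t}\E(U)+\Psi(t,U)\le0$. An energy-variational solution is a pair $(U,E)$ with $E\geq\E(U)$ and
\begin{equation}\label{eq:envar}
\big[E-\langle U,\Phi\rangle\big]\Big|_s^t+\int_s^t\langle U,\partial_t\Phi\rangle+\Psi(r,U)-\langle A(r,U),\Phi\rangle+\K(\Phi)\big[\E(U)-E\big]\de r\le0
\end{equation}
for $s<t$ and all test functions $\Phi$. The \emph{regularity weight} $\K$ is chosen such that this inequality is stable under weak* convergence.

General existence theorems were proved by Eiter and Lasarzik~\cite{EL} for conservation laws, and by Agosti, Lasarzik and Rocca~\cite{ALR} for strictly convex energies of superlinear growth. The most general result known to us is due to Eiter, Lasarzik and \'Sliwi\'nski~\cite[Theorem~2.13]{ELS}. All three works solve a saddle-point problem in each time step, and therefore need two convexity assumptions. The energy has to be convex, and so does $U\mapsto\Psi(t,U)-\langle A(t,U),\Phi\rangle+\tilde\K(\Phi)\E(U)$ for some weight $\tilde\K$. Nonconvex energies have been treated for particular systems, see~\cite{Las}. Moreover, the test functions in~\cite{ELS} take values in $\dom\partial\E^*$, which is a genuine restriction for energies of linear growth. For the binormal curvature flow, existence is shown there with this restriction, whereas weak-strong uniqueness is shown without it. Existence in the second class is left open in~\cite[Remark~4.13]{ELS}.

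Our main result, Theorem~\ref{thm:main}, removes both convexity assumptions and the restriction on the test functions. The compact embedding of $\Y$ assumed in~\cite{ELS} is not needed either. We show that solutions exist for all initial times and all data of finite energy \emph{if and only if}
\begin{equation}\label{eq:D.intro}
\langle A(t,U),\Phi\rangle\geq\Psi(t,U)\qquad\text{whenever $\Phi\in\Y$ is a subgradient of $\E$ at $U$.}
\end{equation}
Subgradients are understood in a proximal sense that reduces to the usual one for convex energies. Condition~\eqref{eq:D.intro} follows from the hypotheses of~\cite{ELS} if $\E$ is superlinear. For linear growth, it follows from the conclusion of~\cite[Theorem~2.13]{ELS}, which thus improves itself to the full class of test functions whenever it is valid. An example shows that, for linear growth, the hypotheses of that theorem do not exclude an initial jump; see Subsection~\ref{subsec:convex}.

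The proof replaces the saddle-point scheme with an explicit Euler scheme, in which $A$ is evaluated at a proximal point of the current iterate. This idea comes from control theory. It is the extremal shift of Krasovskii and Subbotin~\cite{KS}, also called proximal aiming~\cite{CLSW}, and it was combined with the inf-convolution of a Lyapunov function in~\cite{CLSS}. Likewise, \eqref{eq:D.intro} is an analogue of the criteria for weakly decreasing functions along differential inclusions~\cite[Chapter~4]{CLSW}; see~\cite{CNV} for viability theory in Banach spaces. What we add is an implementation with finitely many observables of the state. It requires no continuity of $A$, allows for unbounded dissipation, and converges to~\eqref{eq:envar}.

We present two applications. In both, \eqref{eq:D.intro} is verified by transporting the state along a flow generated by $\Phi$, which reflects the Lie--Poisson structure of the equations, compare~\cite{MW}. No regularity theory for subgradients is required.

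The first application is the Euler--Korteweg system. For constant capillarity, dissipative measure-valued solutions were constructed in~\cite{GGSW}, and energy-variational solutions with pressure $\rho^\gamma$ on $\C^{1,1}$-domains in~\cite[Theorem~3.2]{ELS}. Weak solutions are known from convex integration for smooth data~\cite{DFM}, and for the quantum Euler system with data generated by a wave function~\cite{AM}. We treat all data of finite energy, Lipschitz domains, non-monotone pressures, and capillarities $\rho^{2a-2}$ with $a\geq\frac12$. The energy is then in general not convex.

The second application is the binormal curvature flow of $(d-2)$-dimensional surfaces in $\R^d$, also called skew mean curvature flow. Its weak formulation is due to Jerrard~\cite{Jer}, who derived it from the Gross--Pitaevskii equation for round spheres and obtained partial results for other data. For $d=3$, Jerrard and Smets~\cite{JS} proved global existence and weak-strong uniqueness of varifold solutions starting from integral currents. Their existence proof uses that smooth closed curves evolve globally. For $d\geq4$, the flow is locally well-posed~\cite{Song,HT}, and there are global results for small data~\cite{HLT}, but smooth solutions can collapse in finite time~\cite{KY}. We prove global existence for all cycles of finite mass, with integer multiplicity preserved if desired, together with weak-strong uniqueness. For $d=3$ this settles the question from~\cite{ELS}. For $d\geq4$ we are not aware of an earlier solution concept for which both properties are known.

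\paragraph{Outline}
Section~\ref{sec:abstract} contains the abstract theory and its comparison with~\cite{ELS}. The Euler--Korteweg system is studied in Section~\ref{sec:ek}, and the binormal curvature flow in Section~\ref{sec:bcf}.

\paragraph{Notation}
We write $\|\cdot\|$ for the norms of $\Y$ and $\Y^*$. Topological statements on $\Y^*$ refer to the weak* topology unless the norm is mentioned, and $\Y^*$-valued integrals are weak* integrals. Functions of bounded variation are defined at every point. For a square matrix $S$, we denote by $|S|$ its operator norm, by $S_\sym$ its symmetric part, and by $S_{\sym,-}$ the negative part of $S_\sym$. The letters $c,C$ without arguments or indices denote positive constants that may change.

\section{Energy-variational solutions in an abstract setting}\label{sec:abstract}

\subsection{Assumptions}

Let $T>0$, and let $\Y$ be a separable normed space.

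\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The energy $\E\colon\Y^*\to[0,\infty]$ has norm-bounded and weakly* closed sublevel sets $\D_M:=\{\E\le M\}$. We set $\D:=\dom\E$.

\item\label{H2} We are given $\Psi\colon[0,T]\times\D\to(-\infty,\infty]$, and $A(t,U)\in\Y^*$ is defined whenever $\Psi(t,U)<\infty$. For $\Phi\in\Y$ we set
\[
\cL(t,U|\Phi):=\Psi(t,U)-\langle A(t,U),\Phi\rangle,
\]
with the value $\infty$ if $\Psi(t,U)=\infty$. The function $\cL(\cdot,\cdot|\Phi)$ is Lebesgue$\,\otimes\,$Borel measurable on each set $[0,T]\times\D_M$. There are constants $c_0\geq0$ and $c(R,M)\geq0$ such that, for a.a.~$t$,
\begin{align}
\Psi(t,U)&\geq-c_0(\E(U)+1)&&\text{for }U\in\D,\label{eq:lb1}\\
\cL(t,U|\Phi)&\geq-c(R,M)&&\text{for }U\in\D_M,\ \|\Phi\|\le R.\label{eq:lb2}
\end{align}

\item\label{H3} There is a continuous regularity weight $\K\colon\Y\to[0,\infty)$ such that, for a.a.~$t$ and all $\Phi\in\Y$, the function $U\mapsto\cL(t,U|\Phi)+\K(\Phi)\E(U)$ is lower semicontinuous on each $\D_M$.
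\end{enumerate}
The exceptional times in \ref{H2} and \ref{H3} form one fixed null set, which we ignore from now on. By \ref{H1}, each $\D_M$ is compact and metrizable.

\begin{definition}
Let $\Y_0\subset\Y$ be a linear subspace and $U\in\D$. We write $\Phi\in\partial_{\Y_0}\E(U)$ if $\Phi\in\Y_0$ and there are finitely many $\chi_1,\dots,\chi_l\in\Y_0$ with
\begin{equation}\label{eq:subgrad}
\E(V)\geq\E(U)+\langle V-U,\Phi\rangle-\sum_{i=1}^l\langle V-U,\chi_i\rangle^2\qquad\text{for all }V\in\Y^*.
\end{equation}
We say that the \emph{dissipation condition} holds on $\Y_0$ if, for all $U\in\D$ and $\Phi\in\partial_{\Y_0}\E(U)$,
\begin{equation}\label{D}\tag{D}
\cL(t,U|\Phi)\le0\qquad\text{for a.a.~}t\in(0,T).
\end{equation}
\end{definition}

The null set in \eqref{D} may depend on $U$ and $\Phi$. Note that \eqref{D} does not involve the weight $\K$.

\subsection{Definition of energy-variational solutions}

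\begin{definition}\label{def:sol}
Let $t_0\in[0,T)$ and $U_0\in\D$. An \emph{energy-variational solution} on $[t_0,T]$ with initial value $U_0$ consists of a weakly* continuous function $U\colon[t_0,T]\to\Y^*$ and a function $E\in\BV([t_0,T])$ such that
\[
U(t_0)=U_0,\qquad E(t_0)=\E(U_0),\qquad \E(U)\le E\ \text{ in }[t_0,T],\qquad\Psi(\cdot,U)\in L^1(t_0,T),
\]
and \eqref{eq:envar} holds for all $t_0\le s<t\le T$ and all $\Phi\in\C^1([t_0,T];\Y)$.
\end{definition}

The integral in \eqref{eq:envar} is well defined by \ref{H2} and Lemma~\ref{lem:A} below.

\begin{remark}\label{rem:initial}
Every solution satisfies $E(t_0+)=\E(U_0)$. Indeed, the choice $\Phi=0$ gives $E(t_0+)\le E(t_0)$, and the converse inequality follows from the continuity of $U$ and the lower semicontinuity of $\E$. Moreover, if $E=\E(U)$ on an interval, then replacing $\Phi$ with $\lambda\Phi$ and letting $\lambda\to\pm\infty$ shows that $U$ is a weak solution there.
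\end{remark}

\subsection{General properties}

The lower bound \eqref{eq:lb2} gives two estimates of the operator. The first will be used uniformly along the approximation, the second within a single time step.

\begin{lemma}\label{lem:A}
Let $U\in\D_M$ and $R>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi(t,U)<\infty$, then $\|A(t,U)\|\le R^{-1}\big(\Psi(t,U)+c(R,M)\big)$.
\item If $\cL(t,U|\Phi)\le0$ for some $\Phi$ with $\|\Phi\|\le R$, then $\|A(t,U)\|+|\Psi(t,U)|\le B(R,M)$, where $B(R,M):=(R+1)c(R+1,M)+c_0(M+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the infimum over $\|\Phi\|\le R$ in \eqref{eq:lb2}. In case (b) we have $\Psi(t,U)<\infty$, and
\[
\langle A(t,U),\chi\rangle=\cL(t,U|\Phi)-\cL(t,U|\Phi+\chi)\le c(R+1,M)\qquad\text{for }\|\chi\|\le1.
\]
It remains to note that $-c_0(M+1)\le\Psi(t,U)\le R\|A(t,U)\|$.
\end{proof}

\begin{lemma}\label{lem:fermat}
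Let $\Phi\in\partial_{\Y_0}\E(U)$.
\begin{enumerate}[label=(\alph*)]
\item If $\E$ is convex, then \eqref{eq:subgrad} holds without the sum.
\item Let $s\mapsto U_s\in\D$ be a curve that passes through $U$ at $s=0$. If $\E(U_s)$ and $\langle U_s,\chi\rangle$, $\chi\in\Y_0$, are differentiable at $s=0$, then $\frac{\dd}{\dd s}\big[\E(U_s)-\langle U_s,\Phi\rangle\big]_{s=0}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), insert $U+\lambda(V-U)$ in \eqref{eq:subgrad}, use convexity, divide by $\lambda$ and let $\lambda\searrow0$. For (b), insert $V=U_s$ with both signs of $s$, and note that the sum is $O(s^2)$.
\end{proof}

\subsection{Existence of energy-variational solutions}

We can now state the main result.

\begin{theorem}[Characterization of solvability]\label{thm:main}
Assume \ref{H1}--\ref{H3}. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The dissipation condition \eqref{D} holds on some dense subspace $\Y_0\subset\Y$.
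\item For every $t_0\in[0,T)$ and every $U_0\in\D$, there is an energy-variational solution on $[t_0,T]$ with initial value $U_0$.
\item The dissipation condition \eqref{D} holds on $\Y$.
\end{enumerate}
In this case, the solution can be chosen such that $U$ is continuous and of bounded variation in the norm of $\Y^*$, such that \eqref{eq:envar} holds simultaneously for all weights $\K$ satisfying \ref{H3}, and such that $E$ is constant if $\Psi\equiv0$.
\end{theorem}

Clearly (iii) implies (i). We first construct approximate solutions under assumption (i), then pass to the limit to obtain (ii), and finally derive (iii) from (ii). In the first two steps we may take $t_0=0$.

\subsubsection{Construction of approximate solutions}

Assume (i), fix $U_0\in\D$, and choose a sequence $\{y_j\}\subset\Y_0$ that is dense in $\Y$. For $n\in\mathbb N$ and $W\in\Y^*$, we define
\[
|W|_n^2:=\sum_{j=1}^n\langle W,y_j\rangle^2,\qquad
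\sigma_n^2:=\sum_{j=1}^n\|y_j\|^2,\qquad
\E_n(W):=\inf_{V\in\Y^*}\big[\E(V)+n|W-V|_n^2\big].
\]
Then $|W|_n\le\sigma_n\|W\|$, and $\E_n$ is finite with $\E_n\le\E$.

\begin{lemma}[Proximal points]\label{lem:prox}
The infimum defining $\E_n(W)$ is attained. If $U$ is a minimizer, then $\Theta:=2n\sum_{j=1}^n\langle W-U,y_j\rangle y_j$ belongs to $\partial_{\Y_0}\E(U)$, satisfies $\|\Theta\|\le2\sigma_n\sqrt{n\E_n(W)}$, and
\begin{equation}\label{eq:semiconcave}
\E_n(W+Z)\le\E_n(W)+\langle Z,\Theta\rangle+n|Z|_n^2\qquad\text{for all }Z\in\Y^*.
\end{equation}
\end{lemma}

\begin{proof}
The seminorm $|\cdot|_n$ is weakly* continuous, so that the minimized functional has compact sublevel sets, and a minimizer $U$ exists. For all $Z$ we have
\[
n|W-U+Z|_n^2=n|W-U|_n^2+\langle Z,\Theta\rangle+n|Z|_n^2.
\]
With $Z=U-V$, the minimality of $U$ yields \eqref{eq:subgrad} for $\Theta$, with $\chi_j=\sqrt n\,y_j$. Using $U$ as a competitor for $\E_n(W+Z)$ yields \eqref{eq:semiconcave}. Finally, $\|\Theta\|\le2n\sigma_n|W-U|_n$ and $n|W-U|_n^2\le\E_n(W)$.
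\end{proof}

We set
\[
M:=(\E(U_0)+1)e^{(c_0+1)T},\qquad B_n:=B\big(1+2\sigma_n\sqrt{nM},M\big),
\]
and choose a step size $\tau=T/N$, depending on $n$, with
\begin{equation}\label{eq:step}
B_n\tau\le\frac1n,\qquad n\sigma_n^2B_n^2\tau\le\frac1n.
\end{equation}
With $t^k:=k\tau$ and $W^0:=U_0$, the scheme reads
\begin{equation}\label{eq:scheme}
U^k\in\argmin_{V\in\Y^*}\big[\E(V)+n|W^k-V|_n^2\big],\qquad
W^{k+1}:=W^k-\int_{t^k}^{t^{k+1}}A(r,U^k)\de r.
\end{equation}
The iterates $W^k$ may have infinite energy, and $A$ is never evaluated at them.

\begin{lemma}[Discrete energy inequality]\label{lem:discrete}
The scheme \eqref{eq:scheme} is well defined. For $k=0,\dots,N-1$ we have $\E_n(W^k)\le M$, the bound $\|A(r,U^k)\|+|\Psi(r,U^k)|\le B_n$ for a.a.~$r$, and
\begin{equation}\label{eq:discrete}
\E_n(W^{k+1})+\int_{t^k}^{t^{k+1}}\Psi(r,U^k)\de r\le\E_n(W^k)+\frac\tau n.
\end{equation}
\end{lemma}

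\begin{proof}
We show by induction that
\begin{equation}\label{eq:induction}
\E_n(W^k)+1\le(\E(U_0)+1)\big(1+(c_0+1)\tau\big)^k.
\end{equation}
This is clear for $k=0$. If it holds for some $k<N$, then $\E(U^k)\le\E_n(W^k)\le M$. Let $\Theta^k\in\partial_{\Y_0}\E(U^k)$ be the element from Lemma~\ref{lem:prox}. By \eqref{D}, we have $\cL(r,U^k|\Theta^k)\le0$ for a.a.~$r$. Lemma~\ref{lem:A}(b) gives the asserted bound by $B_n$, so that $W^{k+1}$ is well defined. From \eqref{eq:semiconcave} we obtain
\[
\E_n(W^{k+1})\le\E_n(W^k)-\int_{t^k}^{t^{k+1}}\langle A(r,U^k),\Theta^k\rangle\de r+n\sigma_n^2B_n^2\tau^2.
\]
Since $\langle A(r,U^k),\Theta^k\rangle\geq\Psi(r,U^k)$, this and \eqref{eq:step} imply \eqref{eq:discrete}. By \eqref{eq:lb1}, we have $-\Psi(r,U^k)\le c_0(\E_n(W^k)+1)$. Hence \eqref{eq:discrete} gives \eqref{eq:induction} for $k+1$.
\end{proof}

We define $U_n(t):=U^k$ for $t\in[t^k,t^{k+1})$, $U_n(T):=U^{N-1}$, and
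\[
W_n(t):=U_0-\int_0^tA(r,U_n)\de r,\qquad
E_n(t):=\E(U_0)-\int_0^t\Psi(r,U_n)\de r+\frac tn.
\]

\begin{lemma}\label{lem:approx}
For all $t\in[0,T]$ and $j\le n$, we have $U_n(t)\in\D_M$ and
\begin{equation}\label{eq:close}
\E(U_n(t))\le E_n(t)+\frac1n,\qquad
|\langle W_n(t)-U_n(t),y_j\rangle|\le\sqrt{\frac Mn}+\frac{\|y_j\|}n.
\end{equation}
For all $s<t$ and $\Phi\in\C^1([0,T];\Y)$, it holds that
\begin{equation}\label{eq:approx}
\big[E_n-\langle W_n,\Phi\rangle\big]\Big|_s^t+\int_s^t\langle W_n,\partial_t\Phi\rangle+\cL(r,U_n|\Phi)\de r=\frac{t-s}n.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{eq:discrete} gives $\E(U^k)\le\E_n(W^k)\le E_n(t^k)$. Moreover, $W_n(t^k)=W^k$ and $n|W^k-U^k|_n^2\le M$. For $t\in[t^k,t^{k+1}]$, Lemma~\ref{lem:discrete} and \eqref{eq:step} yield $E_n(t^k)\le E_n(t)+\frac1n$ and $\|W_n(t)-W^k\|\le\frac1n$. This proves \eqref{eq:close}. The identity \eqref{eq:approx} is the product rule for the Lipschitz function $\langle W_n,\Phi\rangle$, combined with the definition of $E_n$.
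\end{proof}

\subsubsection{Convergence of approximate solutions}

\begin{lemma}\label{lem:conv}
There are $E\in\BV([0,T])$ and a function $U\colon[0,T]\to\D_M$, continuous and of bounded variation in the norm of $\Y^*$, such that, along a subsequence,
\[
W_n(t)\wstar U(t),\qquad U_n(t)\wstar U(t),\qquad E_n(t)\to E(t)\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Since $E_n(T)\geq-1$ by \eqref{eq:close}, we have $\int_0^T\Psi(r,U_n)\de r\le\E(U_0)+T+1$. Together with \eqref{eq:lb1}, this gives $\|\Psi(\cdot,U_n)\|_{L^1(0,T)}\le C$ uniformly in $n$. Hence $\{E_n\}$ is bounded in $\BV([0,T])$, and Helly's theorem provides $E$. By Lemma~\ref{lem:A}(a),
\[
\|W_n(t)-W_n(s)\|\le\int_s^t\|A(r,U_n)\|\de r\le\inf_{R>0}\frac{C+c(R,M)(t-s)}R.
\]
The right-hand side tends to $0$ as $t-s\to0$. Thus the functions $W_n$ are uniformly bounded, equicontinuous and of uniformly bounded variation in norm. We apply the Arzel\`a--Ascoli theorem to each sequence $\langle W_n,y_j\rangle$ and pass to a diagonal subsequence. This gives $W_n(t)\wstar U(t)$ for all $t$, and $U$ inherits the modulus of continuity and the bound on the variation. Since $\D_M$ is bounded and closed, \eqref{eq:close} implies $U_n(t)\wstar U(t)\in\D_M$.
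\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Let $(U,E)$ be as in Lemma~\ref{lem:conv}. Then $U(0)=U_0$ and $E(0)=\E(U_0)$. By \eqref{eq:close} and lower semicontinuity, $\E(U)\le E$ everywhere. Let $\K$ be any weight as in \ref{H3}, and let $\Phi\in\C^1([0,T];\Y)$. By \eqref{eq:close},
\[
\cL(r,U_n|\Phi)\geq\big[\cL(r,U_n|\Phi)+\K(\Phi)\E(U_n)\big]-\K(\Phi)\big(E_n+\tfrac1n\big).
\]
Therefore, \ref{H3} yields
\[
\liminf_{n\to\infty}\cL(r,U_n|\Phi)\geq\cL(r,U|\Phi)+\K(\Phi)\big[\E(U)-E\big]\qquad\text{for a.a.~}r.
\]
The functions $\cL(\cdot,U_n|\Phi)$ are uniformly bounded from below by \eqref{eq:lb2}, so that Fatou's lemma applies to this term of \eqref{eq:approx}. All other terms converge by Lemma~\ref{lem:conv} and dominated convergence. This gives \eqref{eq:envar} for all $s<t$. The choice $\Phi=0$ and \eqref{eq:lb1} show that $\Psi(\cdot,U)\in L^1(0,T)$.

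The construction of $(U,E)$ did not involve $\K$, and $E_n(t)=\E(U_0)+t/n$ if $\Psi\equiv0$. This proves the additional assertions.
\end{proof}

\subsubsection{Necessity of the dissipation condition}

For functions $U,E$ on $(t_0,T)$ and $\Theta\in\Y$, we abbreviate
\[
I(t,\Theta):=\int_{t_0}^t\cL(r,U|\Theta)+\K(\Theta)\big[\E(U)-E\big]\de r.
\]
If $E$ is bounded and $\E(U)\le E$, then \eqref{eq:lb2} gives $I(t,\Theta)\geq-C(t-t_0)$, with $C$ depending on $\Theta$.

\begin{lemma}\label{lem:lebesgue}
Let $U_0\in\D$ and $\Phi\in\Y$. Almost every $t_0\in(0,T)$ has the following property. If $U,E$ are measurable with $\E(U)\le E$ a.e., and if $U(t)\wstar U_0$ and $E(t)\to\E(U_0)$ as $t\searrow t_0$ outside a null set, then
\[
\liminf_{t\searrow t_0}\frac{I(t,\Phi)}{t-t_0}\geq\cL(t_0,U_0|\Phi).
\]
\end{lemma}

\begin{proof}
Let $M=\E(U_0)+1$, and let $O_j$ be the open ball of radius $1/j$ around $U_0$ for a metric on $\D_M$. Set
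\[
G(t,V):=\cL(t,V|\Phi)+\K(\Phi)\E(V),\qquad g_j(t):=\min\Big\{j,\inf_{V\in O_j}G(t,V)\Big\}.
\]
The strict sublevel sets of the infimum are projections of product measurable subsets of $[0,T]\times\D_M$. They are Lebesgue measurable by the measurable projection theorem~\cite[Theorem~III.23]{CV}. Hence $g_j\in L^\infty(0,T)$, and $g_j(t)\nearrow G(t,U_0)$ for a.a.~$t$ by \ref{H3}. Let $t_0$ be such a time that is also a Lebesgue point of every $g_j$. For each $j$, we have $U(r)\in O_j$ for a.a.~$r$ close to $t_0$. The limit inferior is therefore at least $g_j(t_0)-\K(\Phi)\E(U_0)$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(iii)]
Let $\Phi\in\partial_\Y\E(U_0)$, with $\chi_1,\dots,\chi_l$ as in \eqref{eq:subgrad}. Take $t_0$ as in Lemma~\ref{lem:lebesgue} and a solution $(U,E)$ on $[t_0,T]$ with initial value $U_0$. Set $q(t):=\sum_i\langle U(t)-U_0,\chi_i\rangle^2$. From $E\geq\E(U)$ and \eqref{eq:subgrad}, we get
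\[
E(t)-\E(U_0)-\langle U(t)-U_0,\Phi\rangle\geq-q(t).
\]
Hence \eqref{eq:envar} with the constant test function $\Phi+\chi$ yields
\begin{equation}\label{eq:nec}
I(t,\Phi+\chi)\le q(t)+\langle U(t)-U_0,\chi\rangle\qquad\text{for all }\chi\in\Y.
\end{equation}
The choices $\chi=\pm\chi_i$ give $|\langle U(t)-U_0,\chi_i\rangle|\le q(t)+C(t-t_0)$, so that $q(t)\le2lq(t)^2+C(t-t_0)^2$. Since $q(t)\to0$ as $t\searrow t_0$, we infer $q(t)=O((t-t_0)^2)$. Now \eqref{eq:nec} with $\chi=0$, Remark~\ref{rem:initial} and Lemma~\ref{lem:lebesgue} show that $\cL(t_0,U_0|\Phi)\le0$.
\end{proof}

\subsection{Convex energies}\label{subsec:convex}

In~\cite{ELS}, the space $\Y$ is densely and compactly embedded in a separable Banach space $\V$. The energy is convex and weakly* lower semicontinuous on $\V^*$, and $\E(U)\geq\alpha\|U\|_{\V^*}-\beta$ with $\alpha>0$. Extending $\E$ by $\infty$ to $\Y^*$ gives \ref{H1}. Assumption (A4) of~\cite{ELS} gives \ref{H3}, and the lower bound in (A5) gives \eqref{eq:lb1} and \eqref{eq:lb2}. Here we take $\cL$ to be jointly measurable, and we understand semicontinuity and convexity for the extended-valued function, as is implicit in the proofs of~\cite{ELS}. The remaining hypotheses of that paper include the following two, where $\partial\E$ is the convex subdifferential.

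\begin{enumerate}
\item[(A3)] If $\Phi\in\Y$ is a subgradient of $\E$ at some point, then there is \emph{at least one} $\zeta$ with $\Phi\in\partial\E(\zeta)$ and $\cL(t,\zeta|\Phi)=0$ for all $t$.
\item[(A5)] There is a weight $\tilde\K$ such that $U\mapsto\cL(t,U|\Phi)+\tilde\K(\Phi)\E(U)$ is convex for a.a.~$t$ and all $\Phi\in\Y$.
\end{enumerate}

We call $(U,E)$ a \emph{restricted solution} if it is a solution in the sense of~\cite[Definition~2.1]{ELS}. Then $U$ need not be continuous, and \eqref{eq:envar} is required only for a.a.~$s<t$, including $s=t_0$, and for test functions with values in $\Y\cap\dom\partial\E^*$. This set contains all subgradients of $\E$ in $\Y$, and in particular a ball around $0$.

\begin{proposition}\label{prop:convex}
Assume \ref{H1}--\ref{H3} with an energy as just described. Then \eqref{D} holds on $\Y$, and Theorem~\ref{thm:main} applies, in each of the following cases.
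\begin{enumerate}[label=(\alph*)]
\item $\E$ is strictly convex, and \textup{(A3)} holds.
\item $\E(U)/\|U\|_{\V^*}\to\infty$ as $\|U\|_{\V^*}\to\infty$, and \textup{(A3)} and \textup{(A5)} hold.
\item For all $t_0\in[0,T)$ and $U_0\in\D$, there is a restricted solution on $[t_0,T]$ with initial value $U_0$ and $E(t_0)=E(t_0+)=\E(U_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi\in\partial_\Y\E(U_0)$. By Lemma~\ref{lem:fermat}(a), $U_0$ belongs to the set $F$ of minimizers of $\E_\Phi:=\E-\langle\cdot,\Phi\rangle$. In case (a) we have $F=\{U_0\}$, and (A3) is the assertion.

In case (b), the set $F$ is convex and compact, and $\E$ is affine and continuous on it. For fixed $t$, the set $S:=\{\zeta\in F:\cL(t,\zeta|\Phi)\le0\}$ is thus compact by \ref{H3} and convex by (A5). Let $\chi\in\Y$ and $\lambda\in(0,1)$. By superlinearity, $\E_{\Phi+\lambda\chi}$ has minimizers, and they lie in a set $\D_M$ independent of $\lambda$. By (A3), one of them, say $\zeta_\lambda$, satisfies
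\[
0=\cL(t,\zeta_\lambda|\Phi+\lambda\chi)=(1-\lambda)\cL(t,\zeta_\lambda|\Phi)+\lambda\cL(t,\zeta_\lambda|\Phi+\chi).
\]
By \eqref{eq:lb2}, this gives $\cL(t,\zeta_\lambda|\Phi)\le C\lambda/(1-\lambda)$. The minimality of $U_0$ and of $\zeta_\lambda$ yields
\[
0\le\E_\Phi(\zeta_\lambda)-\E_\Phi(U_0)\le\lambda\langle\zeta_\lambda-U_0,\chi\rangle.
\]
Along a sequence $\lambda\searrow0$, we therefore have $\zeta_\lambda\wstar\zeta\in F$ with $\E(\zeta_\lambda)\to\E(\zeta)$ and $\langle\zeta-U_0,\chi\rangle\geq0$. By \ref{H3}, $\zeta\in S$. Hence $S$ is nonempty, and no $\chi\in\Y$ strictly separates $U_0$ from $S$. The Hahn--Banach theorem gives $U_0\in S$.

In case (c), take $t_0$ as in Lemma~\ref{lem:lebesgue} and a corresponding restricted solution. For small $\chi\in\Y$, testing with $\pm\chi$ gives
\[
|\langle U(t)-U_0,\chi\rangle|\le\E(U_0)-E(t)+C(t-t_0)\qquad\text{for a.a.~}t.
\]
Using countably many $\chi$, we see that $U(t)\wstar U_0$ as $t\searrow t_0$ outside a null set. Testing with $\Phi$ and using $\E_\Phi(U(t))\geq\E_\Phi(U_0)$ gives $I(t,\Phi)\le0$ for a.a.~$t$. Lemma~\ref{lem:lebesgue} yields $\cL(t_0,U_0|\Phi)\le0$.
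\end{proof}

Case (b) recovers~\cite[Theorem~2.13]{ELS} for superlinear energies, and case (a) shows that (A5) can simply be deleted for strictly convex ones. The hypothesis of case (c) is the conclusion of that theorem on the intervals $[t_0,T]$.

\begin{remark}
Superlinearity cannot be omitted in (b). Take $\Y=\V=\R$, $\E(u)=\Psi(u)=|u|$, $A=0$ and $\K=\tilde\K=0$. All hypotheses of~\cite{ELS} hold, with $\zeta=0$ in (A3), but \eqref{D} fails for $u=\Phi=1$. For $u(0)=E(0)=1$, the admissible test function $\Phi\equiv1$ gives $E(t)-u(t)+\int_0^t|u|\de r\le0$. Hence $u=E=0$ a.e., and $E(0+)\neq\E(u(0))$. For linear growth, the identity $E(0+)=\E(U_0)$ in~\cite[Theorem~2.13]{ELS} thus needs an additional hypothesis, and \eqref{D} is the precise one. We do not consider restricted solutions with an initial jump.
\end{remark}

\section{The Euler--Korteweg system}\label{sec:ek}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outer normal $n$. We consider
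\begin{equation}\label{eq:ek}
\begin{aligned}
\partial_t\rho+\diiv m&=0,\\
\partial_tm+\diiv\frac{m\otimes m}\rho+\nabla p(\rho)&=\rho\nabla\Big(\diiv(\kappa(\rho)\nabla\rho)-\tfrac12\kappa'(\rho)|\nabla\rho|^2\Big)
\end{aligned}
\end{equation}
in $\Omega\times(0,T)$, with $m\cdot n=\nabla\rho\cdot n=0$ on $\partial\Omega$. We assume
\[
\kappa(\rho)=\rho^{2a-2},\qquad p(\rho)=\rho P'(\rho)-P(\rho),\qquad P(\rho)=\frac{\rho^\gamma}{\gamma-1}+w(\rho),
\]
where $a\geq\frac12$, $\gamma>1$, and $w\in\C^1([0,\infty))$ is nonnegative with $w(\rho)+\rho|w'(\rho)|=o(\rho^\gamma)$ as $\rho\to\infty$. The case $a=1$, $w=0$ is that of~\cite{ELS}, and $a=\frac12$ is the quantum Euler system. The energy density is not convex if $a>1$ or if $p$ is not monotone.

\subsection{Energy-variational framework}

Let $\C^k(\overline\Omega)$ consist of the restrictions of functions in $\C^k_c(\R^d)$, with the usual norm, and set
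\[
\Y:=\C^1(\overline\Omega)\times\{\varphi\in\C^2(\overline\Omega;\R^d):\varphi\cdot n=0\text{ a.e.~on }\partial\Omega\}.
\]
We identify integrable pairs $(\rho,m)$ with elements of $\Y^*$. If $\rho\geq0$ and $b:=\rho^a\in H^1(\Omega)$, we define
\[
\E(\rho,m):=\int_\Omega\frac{|m|^2}{2\rho}+P(\rho)+\frac{|\nabla b|^2}{2a^2}\de x.
\]
Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $\infty$ otherwise. On the rest of $\Y^*$ we set $\E=\infty$. We take $\Psi\equiv0$. Testing \eqref{eq:ek} with $(\psi,\varphi)\in\Y$ and integrating by parts leads to
\begin{equation}\label{eq:A.ek}
\begin{aligned}
\langle A(\rho,m),(\psi,\varphi)\rangle:={}&-\int_\Omega m\cdot\nabla\psi+\frac{m\otimes m}\rho:\nabla\varphi+p(\rho)\diiv\varphi\de x\\
&-\frac1{a^2}\int_\Omega\nabla b\otimes\nabla b:\nabla\varphi+\big(a-\tfrac12\big)|\nabla b|^2\diiv\varphi+a\,b\nabla b\cdot\nabla\diiv\varphi\de x.
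\end{aligned}
\end{equation}
The regularity weight is
\[
\K(\psi,\varphi):=2\|(\nabla\varphi)_{\sym,-}\|_{L^\infty}+\max\{\gamma-1,2a-1\}\|(\diiv\varphi)_-\|_{L^\infty}.
\]
For $a=1$ and $w=0$, both $A$ and $\K$ agree with those of~\cite{ELS}.

\begin{theorem}\label{thm:ek}
For every $(\rho_0,m_0)$ with $\E(\rho_0,m_0)<\infty$, system \eqref{eq:ek} has an energy-variational solution on $[0,T]$ in the sense of Definition~\ref{def:sol}, with $E\equiv\E(\rho_0,m_0)$.
\end{theorem}

\subsection{Existence of energy-variational solutions}

\begin{lemma}\label{lem:ek.H}
Assumptions \ref{H1}--\ref{H3} are satisfied.
\end{lemma}

\begin{proof}
On $\D_M$, the density is bounded in $L^\gamma$, the gradient $\nabla b$ in $L^2$, and $m$ in $L^{2\gamma/(\gamma+1)}$ by H\"older's inequality. Since $b\le C$ on at least half of $\Omega$, Poincar\'e's inequality bounds $b$ in $H^1$. Hence $\D_M$ and $A(\D_M)$ are bounded in $\Y^*$, which gives \eqref{eq:lb2}.

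Every sequence in $\D_M$ has a subsequence along which $m$ converges weakly, $b$ converges weakly in $H^1$, strongly in $L^2$ and a.e., and $\rho$ converges a.e.~and weakly in $L^\gamma$. By Vitali's theorem, $w(\rho)$ and $p(\rho)-\rho^\gamma$ converge in $L^1$. The other terms of $\E$ are convex in $(\rho,m)$ or in $\nabla b$, and thus lower semicontinuous. This proves \ref{H1}.

The integrals of $m\cdot\nabla\psi$ and $b\nabla b\cdot\nabla\diiv\varphi$ converge as well. Up to convergent terms, $-\langle A,(\psi,\varphi)\rangle+\K\E$ is the integral of
\[
\frac{m\otimes m}\rho:\Big((\nabla\varphi)_\sym+\frac\K2\mathbb I\Big)+\rho^\gamma\Big(\diiv\varphi+\frac\K{\gamma-1}\Big)+\frac{\nabla b\otimes\nabla b}{a^2}:\Big((\nabla\varphi)_\sym+\frac{(2a-1)\diiv\varphi+\K}2\,\mathbb I\Big).
\]
By the choice of $\K$, the three coefficients in parentheses are positive semidefinite. The integrand is therefore nonnegative and convex in $(\rho,m,\nabla b)$, and \ref{H3} follows. Finally, $\cL$ is Borel measurable on $\D_M$ as a difference of lower semicontinuous functions.
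\end{proof}

\begin{lemma}\label{lem:ek.D}
If $(\psi,\varphi)\in\partial_\Y\E(\rho,m)$, then $\langle A(\rho,m),(\psi,\varphi)\rangle=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:fermat}(b), applied to $(\rho,m+s\rho u)$ with $u\in\C_c^\infty(\Omega;\R^d)$, gives $m=\rho\varphi$.

Let $F_s$ be the flow of a $\C^2_c$-extension of $\varphi$, and let $j_s:=\det\nabla F_s$. For $f\in\C_c^1(\R^d)$, the divergence theorem yields
\[
\frac{\dd}{\dd s}\int_{F_s(\Omega)}f\de x=\int_\Omega\diiv\big((f\circ F_s)j_s\varphi\big)\de x=0.
\]
Thus $F_s(\Omega)$ and $\Omega$ agree up to a null set. They are equal because each is the interior of its closure. Set $\rho_s:=(\rho/j_s)\circ F_s^{-1}$ and $U_s:=(\rho_s,\rho_s\varphi)$. Since $j_s\in\C^1$, we have $\rho_s^a=(bj_s^{-a})\circ F_s^{-1}\in H^1(\Omega)$, and $U_s\in\D$. A change of variables gives
\[
\langle U_s,(\tilde\psi,\tilde\varphi)\rangle=\int_\Omega\rho\,(\tilde\psi+\varphi\cdot\tilde\varphi)\circ F_s\de x\qquad\text{for }(\tilde\psi,\tilde\varphi)\in\Y
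\]
and
\[
\E(U_s)-\langle U_s,(\psi,\varphi)\rangle=\int_\Omega\Big[P\Big(\frac\rho{j_s}\Big)+\frac{|(\nabla F_s)^{-T}\nabla(bj_s^{-a})|^2}{2a^2}\Big]j_s-\rho\Big(\psi+\frac{|\varphi|^2}2\Big)\circ F_s\de x.
\]
The functions $F_s$, $\nabla F_s$, $j_s$ and $\nabla j_s$ are continuously differentiable in $s$, uniformly on $\overline\Omega$. Their derivatives at $s=0$ are $\varphi$, $\nabla\varphi$, $\diiv\varphi$ and $\nabla\diiv\varphi$. Since $|p(\rho)|\le C(1+\rho^\gamma)$, we may differentiate under the integrals. At $s=0$, the three terms of the last integrand contribute
\begin{gather*}
-p(\rho)\diiv\varphi,\qquad
-\frac1{a^2}\Big(\nabla b\otimes\nabla b:\nabla\varphi+a\nabla b\cdot\nabla(b\diiv\varphi)-\tfrac12|\nabla b|^2\diiv\varphi\Big),\\
-\rho\varphi\cdot\nabla\psi-\rho\,\varphi\otimes\varphi:\nabla\varphi.
\end{gather*}
As $m=\rho\varphi$, the integral of their sum is \eqref{eq:A.ek}. It vanishes by Lemma~\ref{lem:fermat}(b).
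\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ek}]
By Lemmas~\ref{lem:ek.H} and~\ref{lem:ek.D}, Theorem~\ref{thm:main} applies.
\end{proof}

\section{Binormal curvature flow}\label{sec:bcf}

Let $d\geq3$ and $k:=d-2$. Consider an oriented $k$-dimensional submanifold $\Sigma\subset\R^d$ with second fundamental form $\II$. For a positively oriented orthonormal tangent frame $e_1,\dots,e_k$, we write $\tau=e_1\wedge\dots\wedge e_k$ and $H=\sum_i\II(e_i,e_i)$. Let $J$ be the rotation of the normal plane by a right angle such that $\det(\nu,J\nu,e_1,\dots,e_k)=1$ for unit normals $\nu$. A family $\Sigma_t$ moves by binormal curvature if its normal velocity is
\begin{equation}\label{eq:bcf}
V=JH.
\end{equation}
For $d=3$, this is the vortex filament equation $\partial_t\gamma=\partial_s\gamma\times\partial_{ss}\gamma$.

\subsection{Energy-variational framework}

We identify $k$-vectors and $k$-covectors through the Euclidean inner product on $\Lambda^k:=\Lambda^k\R^d$. A \emph{cycle} is a finite $\Lambda^k$-valued Radon measure $\mu=\tau_\mu|\mu|$ that vanishes on $\dd\omega$ for all smooth compactly supported $(k-1)$-forms $\omega$. The variation $|\mu|$ is taken with respect to the Euclidean norm. We fix $\mathcal Z$ to be either
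\[
\text{the class of all cycles}\qquad\text{or}\qquad\text{the class of integer rectifiable cycles.}
\]
The second class is not convex. For $d=3$, the first class consists of the divergence-free measures. A compact oriented submanifold without boundary defines the cycle $[\Sigma]:=\tau\,\mathcal H^k\lfloor_\Sigma$.

Let $\Y:=\C^2_0(\R^d;\Lambda^k)$ be the closure of $\C_c^\infty$ in the $\C^2$-norm. We set $\E(\mu):=|\mu|(\R^d)$ for $\mu\in\mathcal Z$, and $\E=\infty$ on the rest of $\Y^*$. For $\phi\in\Y$, we define the vector field $X_\phi$ by
\[
\dd\phi(v_0,\dots,v_k)=\det(X_\phi,v_0,\dots,v_k).
\]
With $S=(\nabla X_\phi(x))_\sym$, let $B_\phi(x)$ be the symmetric endomorphism of $\Lambda^k$ given by
\[
B_\phi(x)(v_1\wedge\dots\wedge v_k):=\sum_{i=1}^kv_1\wedge\dots\wedge Sv_i\wedge\dots\wedge v_k.
\]
We take $\Psi\equiv0$ and
\[
\langle A(\mu),\phi\rangle:=\int_{\R^d}B_\phi\tau_\mu\cdot\tau_\mu\de|\mu|,\qquad\K(\phi):=3\sup_{x\in\R^d}|B_\phi(x)|.
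\]
On a submanifold, $B_\phi\tau\cdot\tau=\diiv_\Sigma X_\phi$. Hence a smooth compact solution of \eqref{eq:bcf} satisfies
\[
\frac{\dd}{\dd t}\langle[\Sigma_t],\phi\rangle=\int_{\Sigma_t}\det(X_\phi,JH,e_1,\dots,e_k)\de\mathcal H^k=\int_{\Sigma_t}X_\phi\cdot H\de\mathcal H^k=-\langle A([\Sigma_t]),\phi\rangle,
\]
which is the weak formulation of~\cite{Jer}. For $d=3$ we have $X_\phi=\nabla\times\phi$, and $A$ and $\K$ are those of~\cite[Section~4]{ELS}.

\subsection{Existence of energy-variational solutions}

\begin{theorem}\label{thm:bcf}
For every $\mu_0\in\mathcal Z$, there is an energy-variational solution $(\mu,E)$ on $[0,T]$ in the sense of Definition~\ref{def:sol}, with $\mu(t)\in\mathcal Z$ for all $t$ and $E\equiv\E(\mu_0)$. In particular, \eqref{eq:envar} holds for all test functions in $\C^1([0,T];\C^2_0(\R^d;\Lambda^k))$, without a bound on their size.
\end{theorem}

\begin{proof}
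On sets of bounded mass, weak* convergence in $\Y^*$ is weak* convergence of measures. Limits of cycles are cycles. By the Federer--Fleming theorem~\cite[Theorem~27.3]{Simon}, limits of integer rectifiable cycles of bounded mass are integer rectifiable. This gives \ref{H1}, and the bounds in \ref{H2} are clear.

For \ref{H3} we use a convexity property from~\cite[Lemma~4.8]{ELS}, which is based on~\cite{DH}. Let $B$ be symmetric, $K\geq3|B|$, and $f(\xi):=K|\xi|-B\xi\cdot\xi/|\xi|$ with $f(0)=0$. For unit vectors $\xi,\zeta$, we have
\[
f(\xi)-\big[(K+B\zeta\cdot\zeta)\zeta-2B\zeta\big]\cdot\xi=\tfrac12(K+B\zeta\cdot\zeta)|\xi-\zeta|^2-B(\xi-\zeta)\cdot(\xi-\zeta)\geq0,
\]
with equality for $\xi=\zeta$. Thus the $1$-homogeneous function $f$ is a supremum of linear functions. It follows that $-\langle A(\mu),\phi\rangle+\K(\phi)\E(\mu)=\int f(x,\tau_\mu)\de|\mu|$ with a continuous, nonnegative integrand that is convex and $1$-homogeneous in its second variable. Such functionals are weakly* lower semicontinuous by Reshetnyak's theorem~\cite[Theorem~2.38]{AFP}. This proves \ref{H3}, and with it the measurability in \ref{H2}.

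We verify \eqref{D} on $\Y_0=\C_c^\infty(\R^d;\Lambda^k)$. Let $\phi\in\partial_{\Y_0}\E(\mu)$, let $F_s$ be the flow of $X:=X_\phi$, and define the push-forward $\mu_s$ by $\langle\mu_s,\chi\rangle:=\langle\mu,F_s^*\chi\rangle$. Then $\mu_s\in\mathcal Z$, and $\langle\mu_s,\chi\rangle$ is smooth in $s$ for $\chi\in\Y_0$. Since $F_s$ is a diffeomorphism,
\[
\E(\mu_s)=\int_{\R^d}\big|(\Lambda^k\nabla F_s)\tau_\mu\big|\de|\mu|,\qquad\text{so that}\qquad\frac{\dd}{\dd s}\E(\mu_s)\Big|_{s=0}=\langle A(\mu),\phi\rangle.
\]
On the other hand, Cartan's formula gives
\[
\frac{\dd}{\dd s}\langle\mu_s,\phi\rangle\Big|_{s=0}=\langle\mu,\iota_X\dd\phi\rangle+\langle\mu,\dd\iota_X\phi\rangle=0,
\]
because $\iota_X\dd\phi=\det(X,X,\dots)=0$ and $\mu$ is a cycle. Lemma~\ref{lem:fermat}(b) yields $\langle A(\mu),\phi\rangle=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Weak-strong uniqueness principle}

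\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Let $(\Sigma_t)_{t\in[0,T]}$ be a smooth family of compact, connected, oriented, embedded $k$-dimensional submanifolds without boundary that solves \eqref{eq:bcf}. Then every energy-variational solution $(\mu,E)$ with initial value $[\Sigma_0]$ satisfies $\mu(t)=[\Sigma_t]$ and $E(t)=\mathcal H^k(\Sigma_0)$ for all $t\in[0,T]$.
\end{theorem}

We follow the strategy of Jerrard and Smets~\cite{JS}, as adapted to the energy-variational setting in~\cite[Theorem~4.10]{ELS}. The new ingredient is the extension of their pointwise estimate~\cite[Proposition~4]{JS} to arbitrary dimension.

Choose $r_0>0$ such that the nearest-point projection $\pi=\pi_t(x)$ onto $\Sigma_t$ is smooth in $(t,x)$ for $\operatorname{dist}(x,\Sigma_t)<2r_0$. There we write $z:=x-\pi_t(x)$ and $\bar\tau:=\tau_t(\pi_t(x))$. Let $\eta\in\C^\infty([0,\infty))$ be nonincreasing, with $\eta(0)=1$, $\eta'(0)<0$ and $\eta=0$ on $[r_0^2,\infty)$. We define
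\[
\phi(t,x):=\eta(|z|^2)\,\bar\tau,\qquad h(t,x,\xi):=\partial_t\phi\cdot\xi-B_\phi\xi\cdot\xi,
\]
where $\phi$ is extended by zero.

\begin{lemma}\label{lem:calibration}
There is $C>0$ such that $|h(t,x,\xi)|\le C(1-\phi(t,x)\cdot\xi)$ for all $t$, $x$ and all $\xi\in\Lambda^k$ with $|\xi|=1$.
\end{lemma}

\begin{proof}
We may assume $|z|<r_0$, since $h=0$ elsewhere. With $\delta:=\xi-\bar\tau$, we have $|\delta|\le2$ and
\[
1-\phi\cdot\xi=1-\eta+\tfrac12\eta|\delta|^2\geq c\big(|z|^2+|\delta|^2\big).
\]
Moreover, $h(t,x,\xi)=h(t,x,\bar\tau)+g\cdot\delta-B_\phi\delta\cdot\delta$ with the smooth function $g:=\partial_t\phi-2B_\phi\bar\tau$. It therefore suffices to show that
\begin{equation}\label{eq:claims}
h(t,x,\bar\tau)=O(|z|^2)\qquad\text{and}\qquad g=0\ \text{ on }\Sigma_t.
\end{equation}

\emph{Step 1: the field $X=X_\phi$.} In what follows, $e_i$, $\II$, $H$, $J$, $V$ and the normal vectors $\nu,\nu_1,\nu_2$ refer to the point $\pi_t(x)$. Let $\tau^i[v]$ be the $k$-vector obtained from $\bar\tau$ by replacing $e_i$ with $v$. The differential $D\pi$ at $x$ takes tangential values, vanishes on normal vectors, and satisfies $D\pi\,e_i=e_i+O(|z|)$. Hence
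\[
\tilde H:=\sum_i\II(D\pi\,e_i,e_i)=H+O(|z|),
\]
and, for $v\in\R^d$,
\[
\partial_v\phi=2\eta'(z\cdot v)\bar\tau+\eta\sum_i\tau^i[\II(D\pi\,v,e_i)].
\]
We insert this in $\dd\phi(v_0,\dots,v_k)=\sum_j(-1)^j\partial_{v_j}\phi(v_0,\dots,\widehat{v_j},\dots,v_k)$. Normal derivatives of $\phi$ are multiples of $\bar\tau$, and tangential derivatives contain exactly one normal factor. Consequently,
\[
\dd\phi(\nu_1,\nu_2,e_1,\dots,\widehat{e_i},\dots,e_k)=0,\qquad
\dd\phi(\nu,e_1,\dots,e_k)=(2\eta'z-\eta\tilde H)\cdot\nu.
\]
The first identity says that $X(x)$ is normal at $\pi_t(x)$. The left-hand side of the second one then equals $JX\cdot\nu$, and we obtain
\begin{equation}\label{eq:X}
X=\eta J\tilde H-2\eta'Jz.
\end{equation}
In particular, $X=V$ on $\Sigma_t$. Differentiating $X\cdot(e_i\circ\pi)=0$ for a local frame gives
\begin{equation}\label{eq:DX}
\partial_vX\cdot e_i=-X\cdot\II(D\pi\,v,e_i).
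\end{equation}

\emph{Step 2: the first claim.} By \eqref{eq:DX} and \eqref{eq:X},
\begin{equation}\label{eq:Btt}
B_\phi\bar\tau\cdot\bar\tau=\sum_i\partial_{e_i}X\cdot e_i=-X\cdot\tilde H=-2\eta'\,z\cdot J\tilde H.
\end{equation}
Since $|\bar\tau|=1$ and $\partial_t|z|^2=-2z\cdot V$, we have $\partial_t\phi\cdot\bar\tau=-2\eta'\,z\cdot JH$. Therefore
\[
h(t,x,\bar\tau)=2\eta'\,z\cdot J(\tilde H-H)=O(|z|^2).
\]

\emph{Step 3: the second claim.} On $\Sigma_t$, the normal derivatives of $\phi$ vanish. Thus $\partial_t\phi$ is the derivative of $\tau$ along the normal motion, that is,
\[
\partial_t\phi=\sum_i\tau^i[(\partial_{e_i}V)^\perp],
\]
where $\perp$ denotes the normal part. With $S=(\nabla X)_\sym$, we have
\[
2B_\phi\tau=2(B_\phi\tau\cdot\tau)\tau+\sum_i\tau^i[(2Se_i)^\perp].
\]
The first term vanishes on $\Sigma_t$ by \eqref{eq:Btt}. By \eqref{eq:DX}, $\partial_\nu X\cdot e_i=0$, so that $2Se_i\cdot\nu=\partial_{e_i}X\cdot\nu=\partial_{e_i}V\cdot\nu$. Hence $g=0$ on $\Sigma_t$, and \eqref{eq:claims} is proved.
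\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Consider the relative energy
\[
\mathcal R:=E-\langle\mu,\phi\rangle=\big[E-\E(\mu)\big]+\int_{\R^d}(1-\phi\cdot\tau_\mu)\de|\mu|.
\]
Both terms on the right are nonnegative, and $\mathcal R(0)=0$. Testing \eqref{eq:envar} with $\phi$ and using Lemma~\ref{lem:calibration}, we obtain
\[
\mathcal R(t)\le\int_0^t\Big(-\int_{\R^d}h(r,x,\tau_\mu)\de|\mu|+\K(\phi)\big[E-\E(\mu)\big]\Big)\de r\le C\int_0^t\mathcal R\de r.
\]
By Gronwall's lemma, $\mathcal R\equiv0$. Hence $E=\E(\mu)$, the measure $|\mu(t)|$ is concentrated on $\Sigma_t$, and $\tau_{\mu(t)}=\tau_t$ holds $|\mu(t)|$-a.e.

Every smooth $(k-1)$-form $\omega$ on $\Sigma_t$ extends to a compactly supported form on $\R^d$. Since $\mu(t)$ is a cycle, $\int\dd\omega\cdot\tau_t\de|\mu(t)|=0$. By de Rham's theorem, $\dd\omega\cdot\tau_t$ runs through all smooth functions of mean zero on $\Sigma_t$. It follows that $\mu(t)=\theta(t)[\Sigma_t]$ with a number $\theta(t)\geq0$.

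We now know that $h(r,x,\tau_\mu)=0$ holds $|\mu|$-a.e.~and that $\langle\mu,\phi\rangle=E=\E(\mu)$. For $\lambda\in\R$, inequality \eqref{eq:envar} with the test function $\lambda\phi$ thus reduces to
\[
(1-\lambda)\big(E(t)-E(0)\big)\le0.
\]
The choices $\lambda=0$ and $\lambda=2$ show that $E=\theta\,\mathcal H^k(\Sigma_t)$ is constant. Since $V\cdot H=0$, the area $\mathcal H^k(\Sigma_t)$ is constant as well, and we conclude that $\theta\equiv1$.
\end{proof}

\begin{remark}
The test function $2\phi$, which excludes a loss of multiplicity, violates the constraint $|\phi|\le1$ of~\cite[Definition~4.4]{ELS}. Theorem~\ref{thm:bcf}, with $d=3$ and $\mathcal Z$ the class of all cycles, provides the solutions asked for in~\cite[Remark~4.13]{ELS}. We do not claim that $E=\E(\mu)$ holds for general data, so that the existence of weak solutions in the sense of~\cite{Jer} is not settled by our results.
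\end{remark}

\end{document}
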